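\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\op}{\operatorname}

\begin{document}
\title{Sharp intersection bounds in conformal symplectic cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chantraine and Murphy bounded the number of transverse intersections between the zero section of a conformal symplectic cotangent bundle and its Hamiltonian images by the Novikov Betti numbers of the Lee class. We show that the full Novikov inequality, with its torsion terms, is false: in every dimension at least four, the zero section can be displaceable while the Novikov torsion is arbitrarily large. We prove instead an inequality which counts only the torsion seen by both signs of the Lee class. It allows twisted coefficients and needs no orientation. When the fundamental group is infinite cyclic, it gives the exact minimum in an explicit range of dimensions. A second bound, coming from cup products, shows that this range is optimal. Over an orientable $3$-manifold, the zero section is displaceable exactly when the Lee class contains a nonsingular form.
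\end{abstract}

\maketitle

\section{Introduction}

A \emph{conformal symplectic manifold} is glued from symplectic charts by maps which preserve the symplectic form up to a positive constant. The structure can be recorded as a closed $1$-form $\eta$, the \emph{Lee form}, together with a non-degenerate $2$-form $\omega$ satisfying $d\omega=\eta\wedge\omega$. It goes back to Lee \cite{Lee} and Vaisman \cite{Vaisman}, and closed examples abound \cite{EM}. Hamiltonian flows and Lagrangian submanifolds still make sense, but Floer's methods are not known to apply, and one would like to know how much rigidity survives.

The model for a neighborhood of a Lagrangian is the following. Let $Q$ be a closed connected $n$-manifold and $\beta$ a closed $1$-form on $Q$. We write $T^*_\beta Q$ for the cotangent bundle with Lee form $\beta$ and $\omega=d\lambda-\beta\wedge\lambda$, where $\lambda$ is the tautological form. Let $Q_0$ be the zero section. The quantity studied here is
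$$\I(Q,\xi)=\min\{\#(\phi(Q_0)\cap Q_0) : \phi \text{ Hamiltonian},\ \phi(Q_0)\pitchfork Q_0\},$$
which depends only on the class $\xi=[\beta]$. It vanishes exactly when $Q_0$ is displaceable. The case $\xi=0$ is that of Laudenbach and Sikorav \cite{LS}, and we assume $\xi\neq0$ throughout.

Chantraine and Murphy \cite{CM} proved that $\I(Q,\xi)$ is at least the total rank of the Novikov homology of $\xi$ over a field, which must be $\Z_2$ if $Q$ is not orientable. Currier \cite{Currier} proved a degree by degree version for the ranks. He also pointed out that the torsion terms, present in the inequalities of both Morse and Novikov, were still missing. The theorem of \cite{CM} has been applied to fixed points in \cite{CS}, and related results on Lee chords appear in \cite{BCS}.

Since $\I(Q,\xi)$ is at most the number of zeros of any Morse form in the class $\xi$, the natural expectation is that the whole Novikov inequality holds for it. We show that it does not, and determine which torsion counts.

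Let $\Gamma=\pi_1(Q)/\ker\xi$, a free abelian group ordered by $\xi$. Let $\A$ be $\Z$ or a field, and $R=\A[\Gamma]$. Let $S_+$ (resp.\ $S_-$) be the set of elements of $R$ whose lowest (resp.\ highest) coefficient is a unit of $\A$. The rings
$$R_+=S_+^{-1}R,\qquad R_-=S_-^{-1}R,\qquad \RR=(S_+S_-)^{-1}R$$
are principal ideal domains. For a local system $V$ of free $\A$-modules of finite rank on $Q$, let $b_i(V)$ be the rank of $H_i(Q;V\otimes\RR)$, and $q_i(V)$ the minimal number of generators of its torsion. We omit $V$ when $V=\A=\Z$. The usual Novikov torsion numbers $q_i^\pm$ are defined with $R_\pm$ in place of $\RR$, and a Morse form in the class $\mp\xi$ has at least $\sum_i(b_i+2q_i^\pm)$ zeros \cite{Novikov,Farber}. We have $q_i\le\min(q_i^+,q_i^-)$.

\begin{thm}\label{thm:main}
For every closed connected manifold $Q$, orientable or not, and every local system $V$ of rank $r\geq 1$ as above,
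$$\I(Q,\xi)\ \geq\ \frac1r\sum_i\big(b_i(V)+2q_i(V)\big).$$
\end{thm}

A graded version is given in Theorem \ref{thm:graded}. When $V=\A$ is a field we recover the theorem of \cite{CM}, without its orientability hypothesis. The gain can be arbitrarily large. For zero surgery on the connected sum of $g$ copies of the knot $5_2$, the Alexander module is $(R/(2t^2-3t+2))^g$. All Novikov Betti numbers vanish over every field, while Theorem \ref{thm:main} gives $\I(Q,\xi)\geq2g$.

\begin{coro}\label{cor:small}
Let $L$ be a closed connected Lagrangian in a conformal symplectic manifold, with $\xi=[\eta]|_L\neq 0$. If $\phi_s$ is a $C^0$-small Hamiltonian isotopy and $\phi_1(L)\pitchfork L$, then $\#(\phi_1(L)\cap L)\geq\frac1r\sum_i(b_i(V)+2q_i(V))$ for every such $V$ on $L$.
\end{coro}

The numbers $q_i$ cannot be replaced by $q_i^+$ or $q_i^-$. In fact displaceability does not force $\xi$ to contain a nonsingular form, and four is the first dimension in which an orientable example exists.

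\begin{thm}\label{thm:displace}
\begin{enumerate}
\item For all $n\geq4$ and $g\geq1$ there are a closed orientable $n$-manifold $Q$ and an integral class $\xi$ with $q_1^+\geq g$ and $q_{n-2}^-\geq g$, such that some Hamiltonian flow on $T^*_\beta Q$ satisfies $\phi_s(Q_0)\cap Q_0=\varnothing$ for all $s>0$. Every Morse form in the class $\xi$ has at least $2g$ zeros.
\item If $Q$ is an orientable $3$-manifold, then $Q_0$ is displaceable if and only if $\xi$ contains a nonsingular closed form.
\end{enumerate}
\end{thm}

To discuss equality we turn to the setting of Farber's exactness theorem \cite{FarberExact}, where $\pi_1(Q)=\Z$. Let $t$ be the generator with $\xi(t)>0$, so that $R=\Z[t^{\pm1}]$. Let $\Delta_i$ be the order of the torsion submodule of $H_i(\wt Q;\Z)$, the $i$-th Alexander polynomial. Call an irreducible element of $R$ \emph{positive} if it lies in $S_+\setminus S_-$, like $1-2t$, and \emph{negative} if it lies in $S_-\setminus S_+$, like $t-2$.

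\begin{thm}\label{thm:exact}
Suppose $\pi_1(Q)=\Z$. Let $2\le l<k\le n/2$ be integers such that $\wt Q$ is $(l-1)$-connected and $\Delta_i$ has no positive factor for $i<k$. If $n<2k+l$, then
$$\I(Q,\xi)=\sum_i(b_i+2q_i),$$
and the minimum is attained by $C^\infty$-small isotopies.
\end{thm}

Two cases, both with $n\geq6$, are worth stating. The formula holds with no connectivity assumption if $\Delta_i$ has no positive factor for $i<\lfloor n/2\rfloor$; take $l=2$. It holds with no assumption on the polynomials if $\wt Q$ is $(k-1)$-connected and $n\le3k-2$; take $l=k-1$.

Beyond this range a new obstruction appears. For a field $K$ and a character $a:\Gamma\to K^\times$, let $K_a$ be the local system with holonomy $a$, and let $H^*(Q;a)$ be the cohomology with coefficients in the dual of $K_a$. We say that $a$ \emph{avoids} a subset of $R$ if the induced homomorphism $R\to K$ vanishes on no element of it. For $\A=\Z$, $\Gamma=\Z$ and $K=\C$, avoiding $S_-$ means that $a(t)$ is not an algebraic integer.

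\begin{thm}\label{thm:cup}
Let $\A=\Z$, let $a,b:\Gamma\to K^\times$ avoid $S_-$, and let $z\in H_j(Q;K_{ab})$. Then $\I(Q,\xi)$ is at least the rank of the bilinear form $(u,w)\mapsto\langle u\cup w,z\rangle$ on $H^*(Q;a)\times H^*(Q;b)$.
\end{thm}

\begin{thm}\label{thm:range}
For all $2\le l<k$ there is a pair $(Q,\xi)$ of dimension $n=2k+l$ which satisfies every hypothesis of Theorem \ref{thm:exact} except $n<2k+l$, and for which
$$H_*(Q;\RR)=0,\qquad \I(Q,\xi)>0,\qquad \I(Q,-\xi)=0.$$
\end{thm}

Thus the range in Theorem \ref{thm:exact} is optimal for every $k$ and $l$. Moreover displaceability can depend on the sign of the Lee class, so no invariant which is symmetric in $\xi$ computes $\I$ in general. We do not determine $\I(Q,\xi)$ for arbitrary $Q$. Without transversality there is nothing to count beyond displaceability, since every non-zero class contains a closed form with at most one zero \cite{FS}.

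As in \cite{CM}, we take a generating function $F$, cut its domain along $F=0$, and study $\log|F|$ on the two halves. The point is that the halves see opposite completions of the group ring. Torsion which is invisible to one completion can be placed in the corresponding half at no cost.

The role of algebraic integers, and their use in cup product estimates, come from Farber's work on closed $1$-forms \cite{Farber}. Twisted Novikov homology is used in \cite{GP}. Our examples are doubles of suspended solenoids in the sense of Smale \cite{Smale}; for one-sided phenomena in the related theory of transversely affine foliations, see Meigniez \cite{Meigniez}.

Section \ref{sec:def} recalls generating functions and explains how to build them from closed forms. Section \ref{sec:nov} proves the Novikov inequalities that we need on cobordisms. The lower bounds are in Section \ref{sec:rigid} and the constructions are in Section \ref{sec:flex}.

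\section{Main definitions}\label{sec:def}

\subsection{Generating functions.}
Write $d_\beta=d-\beta\wedge\cdot$, and use the same letter for a form or class on $Q$ and its pullbacks. The Hamiltonian vector field of $H$ is defined by $X_H\lrcorner\,\omega=-d_\beta H$.

A \emph{generating function} is a smooth $F:Q\times\R^m\to\R$ which equals $B(v)=|v_+|^2-|v_-|^2$ outside a compact set, where $v=(v_+,v_-)\in\R^{m-\kappa}\times\R^\kappa$. A zero of $d_\beta F$ is a \emph{$\beta$-critical point}. If $\beta=d\theta$ locally, these are the critical points of $e^{-\theta}F$, so it makes sense to call them non-degenerate. The \emph{degree} of such a point is its Morse index minus $\kappa$.

\begin{prop}[{\cite[Section 2]{CM}}]\label{prop:gf}
\begin{enumerate}
\item If $\phi$ is Hamiltonian and $\phi(Q_0)\pitchfork Q_0$, there is a generating function whose $\beta$-critical points are non-degenerate and in bijection with $\phi(Q_0)\cap Q_0$.
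\item For $F:Q\to\R$, the Hamiltonian flow of the pullback of $-F$ sends $Q_0$ at time $s$ to the graph of $s\,d_\beta F$.
\end{enumerate}
\end{prop}

We recall why. The Lagrangians $\phi_s(Q_0)$ carry functions $z_s$ with $\lambda=d_\beta z_s$, and $(x,p)\mapsto(x,p+z_s\beta,z_s)$ lifts them to a Legendrian isotopy of the zero section of $J^1Q$. By the theorem of Chaperon and Chekanov \cite{Chaperon,Chekanov}, the last Legendrian has a generating function $F$, and then $p=\dd_xF-F\beta$. The second statement is a direct computation.

\subsection{Adapted forms and gluing.}
A \emph{cobordism with corners} is a compact manifold $W$ whose boundary is the union of two faces $\dd_0W$ and $\dd_1W$, meeting transversely along their common boundary. If the faces are disjoint we simply call it a cobordism. Either face may be empty.

\begin{definition}
A closed $1$-form $\alpha$ on $W$ is \emph{adapted} if its zeros are non-degenerate and there is a vector field $Y$ along $\dd W$ with $\alpha(Y)>0$, pointing strictly inward along $\dd_0W$ and strictly outward along $\dd_1W$.
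\end{definition}

\begin{lem}\label{lem:glue}
Let $Q=W_1\cup\dots\cup W_N$ be a composition of cobordisms, with $\dd_1W_j=\dd_0W_{j+1}$. Suppose that $W_j$ carries an adapted form $\alpha_j$, in the class $\xi$ for $j\le j_0$ and in the class $-\xi$ for $j>j_0$. Then there is $F:Q\to\R$ whose $\beta$-critical points are non-degenerate and correspond, index by index, to the zeros of the $\alpha_j$.
\end{lem}

\begin{proof}
Fix a vector field $Y$ near the interfaces, crossing from $W_j$ into $W_{j+1}$. By uniqueness of collars, we can pull $\alpha_j$ back by a diffeomorphism of $W_j$ isotopic to the identity so that $\alpha_j(Y)>0$ on $\dd W_j$.

For $j\le j_0$ write $\alpha_j=dh_j+\beta$ and put $F_j=-e^{-h_j}$. For $j>j_0$ write $\alpha_j=dh_j-\beta$ and put $F_j=e^{h_j}$. In both cases $d_\beta F_j=|F_j|\alpha_j$, and $e^{-\theta}F_j$ is an increasing function of a local primitive of $\alpha_j$. So the $\beta$-critical points of $F_j$ are the zeros of $\alpha_j$, with the same indices. The negative functions come before the positive ones, so by adding constants to the $h_j$ we can arrange $\max F_j<\min F_{j+1}$.

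Extend $F_j$ and $F_{j+1}$ to a thin collar of their interface, on which $F_j<F_{j+1}$ and both twisted differentials are positive on $Y$. There let $F=(1-\chi)F_j+\chi F_{j+1}$, where $\chi$ goes from $0$ to $1$ and $d\chi(Y)\geq0$. Then
$$d_\beta F(Y)=(1-\chi)\,d_\beta F_j(Y)+\chi\, d_\beta F_{j+1}(Y)+(F_{j+1}-F_j)\,d\chi(Y)>0,$$
so no new $\beta$-critical point is created.
\end{proof}

\section{Morse-Novikov homology of cobordisms}\label{sec:nov}

We regard $R$ as the local system in which transport along a loop $\gamma$ is multiplication by $\gamma$. Thus $H_*(Q;R)$ is the homology of the cover with group $\Gamma$, and $K_a=R\otimes_RK$.

For $\A=\Z$, the rings $R_\pm$ are principal ideal domains and give the same ranks and torsion numbers as the two Novikov completions \cite[Chapter 1]{Farber}. For a field they are the fraction field of $R$. The ring $\RR$ is a further localization, so it is principal too. The involution $\gamma\mapsto\gamma^{-1}$ exchanges $S_+$ and $S_-$, and so does replacing $\xi$ by $-\xi$.

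Let $P(\,\cdot\,;E)=\sum_i\dim H_i(\,\cdot\,;E)\,\tau^i$ be the Poincar\'e polynomial. Write $P\succeq P'$ if $P-P'$ is $(1+\tau)$ times a Laurent polynomial with non-negative coefficients. This relation is transitive. It implies the inequalities between corresponding coefficients, and between the alternating sums $\sum_{j\le i}(-1)^{i-j}P_j$.

The next lemma is a relative form of the Novikov inequalities. Its proof adapts a semicontinuity argument of Novikov and Farber \cite{Farber}.

\begin{lem}\label{lem:nov}
Let $W$ be a cobordism with corners, equipped with a map to $Q$. Let $\alpha$ be an adapted form in the class $\mp\xi$, with $c_i$ zeros of index $i$. Let $a:R\to K$ be a homomorphism to a field which avoids $S_\pm$, and let $V$ have rank $r$. Then
$$r\sum_ic_i\tau^i\ \succeq\ P(W,\dd_0W;V\otimes K_a).$$
\end{lem}

\begin{proof}
By symmetry we assume that $[\alpha]=-\xi$ and that $a$ avoids $S_+$. Extend $Y$ to a gradient-like field for $\alpha$.

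\emph{Reduction to an integral class.} Since $R_+$ is principal and $R$ is factorial, $\ker a$ is either zero or generated by one element $f\notin S_+$. Represent a basis of $\op{Hom}(\Gamma,\R)$ by closed forms on $W$ vanishing near the zeros of $\alpha$. Add a small combination of these to $\alpha$ and rescale. We obtain a form $\alpha'$ with the same zeros and the same gradient-like field, in a class $-\xi'$ where $\xi':\Gamma\to\Z$ is onto. If $\ker a=(f)$, we take the perturbation so small that the $\xi$-lowest term of $f$ is still its only $\xi'$-lowest term.

Let $O\subset K$ be the image under $a$ of the elements supported in $\{\xi'\geq0\}$. Let $J\subset O$ be the ideal coming from those supported in $\{\xi'>0\}$. If $J=O$, then $\ker a$ contains an element $1-u$ with $u$ supported in $\{\xi'>0\}$. This is a multiple of $f$, and comparing $\xi'$-lowest parts shows that the lowest coefficient of $f$ is a unit, a contradiction. Hence $J$ lies in a maximal ideal $\mathfrak m$ of $O$.

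\emph{Reduction modulo $\mathfrak m$.} Let $\ol W$ be the infinite cyclic cover defined by $\xi'$, and $T$ the deck transformation with $\xi'(T)=1$. The form $\alpha'$ has a proper primitive $h$ on $\ol W$ with $h\circ T=h-1$. Add a constant so that $0$ is a regular value of $h$ and of its restrictions to the faces and the corner. Put $W_c=\{h\le c\}\cup\dd_0\ol W$.

Triangulate $W$ so that $\dd_0W$ and the image of $h^{-1}(0)$ are subcomplexes, and lift every open simplex to $h^{-1}((-1,0])$. On the cover, $V\otimes K_a$ contains the local system of lattices $V\otimes O$. The lifted simplices, with bases of these lattices, give a basis of $C_*(W,\dd_0W;V\otimes K_a)$.

A face of a lifted simplex is either a lifted simplex or the $T$-translate of one. The first kind contributes matrix entries in $O$, and the second kind entries in $J$. So the boundary matrices have entries in $O$, and their reductions modulo $\mathfrak m$ are the boundary matrices of $(W_0,W_{-1})$ with coefficients in $V\otimes O/\mathfrak m$. Reduction cannot raise the rank of a matrix. Therefore
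$$P(W_0,W_{-1};V\otimes O/\mathfrak m)\succeq P(W,\dd_0W;V\otimes K_a).$$

\emph{Morse theory.} Trajectories of $-Y$ can leave $\ol W$ only through $\dd_0\ol W$, and they do so transversely. Stopping them there gives a continuous semiflow which preserves every $W_c$. The function $h$ is proper and its critical points are interior, so the usual deformation argument applies. Up to homotopy, $W_0$ is obtained from $W_{-1}$ by attaching one $i$-cell for each critical point of index $i$ in $h^{-1}((-1,0])$. There are $c_i$ of these, whence $r\sum c_i\tau^i\succeq P(W_0,W_{-1};V\otimes O/\mathfrak m)$.
\end{proof}

\section{Rigidity of Lagrangian intersections}\label{sec:rigid}

\subsection{The two halves of a generating function.}
Let $F$ be a generating function whose $\beta$-critical points are non-degenerate. Add to it a small generic multiple of a cut-off function equal to $1$ near these points. This does not change their number or degrees, and by Sard's theorem $F$ is now non-zero at each of them. Let $c_i^\pm$ be the number of those of degree $i$ with $\pm F>0$, and $c_i=c_i^++c_i^-$.

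Choose $\rho$ so that $F=B$ near $\{|v|\geq\rho\}$, and let $M=Q\times\{|v|\le\rho\}$. Choose a vector field $Y$ on $M$ with $d_\beta F(Y)>0$ away from the $\beta$-critical points, and equal to the vertical field $\nabla B$ near $\dd M$. It points out of $M$ where $B>0$ and into $M$ where $B<0$. On $\{F=0\}$ we have $dF(Y)=d_\beta F(Y)>0$. Hence, for some $0<\e<\rho^2$, both $dF(Y)$ and $d_\beta F(Y)$ are positive on $\{|F|\le\e\}$.

The sets $M_\pm=M\cap\{\pm F\geq\e\}$ are cobordisms with corners, with
$$\dd_0M_+=M\cap\{F=\e\},\qquad \dd_0M_-=M_-\cap\dd M.$$
The forms $d_\beta F/|F|=\pm(d\log|F|-\beta)$ on $M_\pm$ are closed, adapted, and in the classes $\mp\xi$. They have $c_i^\pm$ zeros of index $i+\kappa$. Lemma \ref{lem:nov} gives
\begin{equation}\label{eq:halves}
r\sum_ic_i^\pm\tau^{i+\kappa}\succeq P(M_\pm,\dd_0M_\pm;V\otimes K_a)\qquad\text{if $a$ avoids $S_\pm$.}
\end{equation}

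The region $M\cap\{|F|\le\e\}$ is a product, because $F$ and $F|_{\dd M}$ are submersions there. By excision $H_*(M,M_-)\cong H_*(M_+,\dd_0M_+)$. The pair $(M,\dd_0M_-)$ is homotopy equivalent to $Q\times(D^\kappa,S^{\kappa-1})$. So for every local system $E$ on $Q$, the triple $(M,M_-,\dd_0M_-)$ gives a long exact sequence
\begin{equation}\label{eq:seq}
\to H_{i+\kappa}(M_-,\dd_0M_-;E)\xrightarrow{\ \mu\ }H_i(Q;E)\xrightarrow{\ \nu\ }H_{i+\kappa}(M_+,\dd_0M_+;E)\to
\end{equation}
in which $\mu$ commutes, up to sign, with cap products by classes from $Q$.

\subsection{Torsion.}
\begin{thm}\label{thm:graded}
For every generating function with non-degenerate $\beta$-critical points, and every $i$,
$$r\,c_i\geq b_i(V)+q_i(V)+q_{i-1}(V).$$
\end{thm}

\begin{proof}
Let $\mathfrak p$ be a maximal ideal of $\RR$ and $K=\RR/\mathfrak p$. The map $a:R\to K$ avoids both $S_+$ and $S_-$. By \eqref{eq:halves} and \eqref{eq:seq},
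$$r\sum_ic_i\tau^i\succeq P(Q;V\otimes K_a).$$
Let $q_i(\mathfrak p)$ be the number of cyclic summands in the $\mathfrak p$-primary torsion of $H_i(Q;V\otimes\RR)$. By universal coefficients, $\dim H_i(Q;V\otimes K_a)=b_i(V)+q_i(\mathfrak p)+q_{i-1}(\mathfrak p)$. Taking alternating sums,
$$\sum_{j\le i}(-1)^{i-j}\big(rc_j-b_j(V)\big)\geq q_i(\mathfrak p).$$
The left side does not depend on $\mathfrak p$, and the maximum of the right side is $q_i(V)$. Adding the resulting inequalities for $i$ and $i-1$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:small}]
The theorem follows from Proposition \ref{prop:gf} and Theorem \ref{thm:graded} by summing over $i$. For the corollary, a neighborhood of $L$ is conformally symplectomorphic to a neighborhood of the zero section in $T^*_{\eta|_L}L$ \cite[Section 2]{CM}. A $C^0$-small isotopy keeps $L$ inside it. Cut off the Hamiltonian away from the trace of $L$ and apply the theorem.
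\end{proof}

\subsection{Cup products.}
\begin{proof}[Proof of Theorem \ref{thm:cup}]
Take $F$ as in Proposition \ref{prop:gf}. Let $o$ be the orientation system of $Q$, and write $z=y\cap[Q]$ with $y$ a cohomology class with coefficients in $o\otimes K_{ab}$. The rank of the bilinear form is the sum over $i$ of the ranks of the maps $u\mapsto u\cap z$ on $H^i(Q;a)$. Up to sign, such a map is the composition
$$H^i(Q;a)\xrightarrow{\ \cap[Q]\ }H_{n-i}(Q;o\otimes K_{a^{-1}})\xrightarrow{\ y\cap\ }H_{j-i}(Q;K_b).$$

The character $a^{-1}$ avoids $S_+$. By \eqref{eq:halves}, $\ker\nu=\op{im}\mu$ has codimension at most $c^+_{n-i}$ in the middle space. Cap product with $y$ sends this subspace into the image of $\mu$ in $H_{j-i}(Q;K_b)$. That image has dimension at most $c^-_{j-i}$, since $b$ avoids $S_-$. So the composition has rank at most $c^+_{n-i}+c^-_{j-i}$, and we sum over $i$.
\end{proof}

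\subsection{Three-manifolds.}
We use two results on closed orientable $3$-manifolds. Friedl and Vidussi \cite[Theorem 1.1]{FV}, building on work of Agol and Wise, proved the following. If a non-zero integral class is not fibered, then $H_1(Q;\Z[G][t^{\pm1}])$ has positive rank over $\Z[t^{\pm1}]$ for some finite quotient $G$ of $\pi_1(Q)$. Thurston \cite[Theorem 5]{Thurston} proved that the non-zero classes containing a nonsingular form make up a union of open cones on top-dimensional faces of the unit ball of his norm, which is a rational polyhedron. In particular, rational classes are dense in the complement of that set.

\begin{proof}[Proof of Theorem \ref{thm:displace}(2)]
If $\beta+dh$ is nonsingular, then $-e^{-h}$ has no $\beta$-critical point and $Q_0$ is displaceable.

Conversely, if $Q_0$ is displaceable, some generating function $F$ has no $\beta$-critical point. The set $\{\dd_vF=0\}$ is compact, so $F$ has no $\beta'$-critical point for any closed $\beta'$ near $\beta$. Theorem \ref{thm:graded} gives $b_1(\Z[G])=0$ for every finite quotient $G$ and every class near $\xi$. By Friedl--Vidussi all rational classes near $\xi$ are fibered, and by Thurston $\xi$ contains a nonsingular form.
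\end{proof}

\section{Flexibility of Lagrangian intersections}\label{sec:flex}

In this section $\A=\Z$.

\subsection{Doubles of solenoids.}\label{ssec:double}
Let $N$ be a compact connected $(n-1)$-manifold with boundary, and $\psi:N\to\op{int}N$ an embedding. The direct limit $\hat N$ of $N\xrightarrow{\psi}N\xrightarrow{\psi}\cdots$ is an open manifold containing $N$, and $\psi$ extends to a diffeomorphism of it.

Let $A=\bigcap_j\psi^j(N)$. The complement $\hat N\setminus A$ is the union of the $\psi$-translates of $N\setminus\op{int}\psi(N)$. So it carries a smooth function $\sigma$ with $\sigma\circ\psi=\sigma-1$. Set $\sigma=-\infty$ on $A$, and
$$\wt W=\{(x,s)\in\hat N\times\R: s\geq\sigma(x)\},\qquad t(x,s)=(\psi(x),s-1).$$
The quotient $W=\wt W/\langle t\rangle$ is a compact manifold, and $\dd_s$ points inward along its boundary. Projection to $\hat N$ gives a homotopy equivalence of pairs
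\begin{equation}\label{eq:pair}
(\wt W,\dd\wt W)\simeq(\hat N,\hat N\setminus A),
\end{equation}
and $W$ is homotopy equivalent to the mapping torus of $\psi:N\to N$. With $R=\Z[t^{\pm1}]$ we have
\begin{equation}\label{eq:alex}
H_i(W;R)=\big(R\otimes H_i(N)\big)/(t-\psi_*).
\end{equation}

Let $Q_\psi$ be the double of $W$. It retracts onto $W$ by folding. Let $\zeta$ be the pullback of $-[ds]$ under this retraction, so that $\zeta(t)=1$.

\begin{prop}\label{prop:double}
If $[\beta]=\zeta$, there is a function on $Q_\psi$ without $\beta$-critical points. In particular $\I(Q_\psi,\zeta)=0$.
\end{prop}

\begin{proof}
View the first copy of $W$ as a cobordism from $\varnothing$ to $\dd W$. The form $-ds$ is in the class $\zeta$ and is adapted, with $Y=-\dd_s$. View the second copy as a cobordism from $\dd W$ to $\varnothing$. The form $ds$ is in the class $-\zeta$ and is adapted, with $Y=\dd_s$. Neither form vanishes, so Lemma \ref{lem:glue} and Proposition \ref{prop:gf}(2) conclude.
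\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:displace}(1)]
Let $N$ be the boundary connected sum of $g$ copies of $S^1\times D^{n-2}$. As $\dim N\geq3$, we can embed a wedge of $g$ circles in its interior so that each circle represents twice the corresponding generator of $H_1(N)$. A regular neighborhood of this wedge is again a copy of $N$. This gives an embedding $\psi$, which we may take to preserve orientation, with $\psi_*=2$ on $H_1(N)$.

Take $(Q,\xi)=(Q_\psi,\zeta)$. Propositions \ref{prop:double} and \ref{prop:gf}(2) provide the flow. By \eqref{eq:alex} and the retraction, $(R/(t-2))^g$ is a direct summand of $H_1(Q;R)$. The element $t-2$ is not a unit of $R_+$, so $q_1^+\geq g$. Poincar\'e duality gives $q^-_{n-2}=q_1^+$, and Novikov's inequality gives the last assertion.
\end{proof}

\subsection{Minimal forms on cobordisms.}
Call a connected cobordism $W$ \emph{cyclic} if $n=\dim W\geq6$, $\pi_1(W)=\Z$, and both ends are non-empty and connected, with inclusions inducing isomorphisms on $\pi_1$. Fix $\xi\in H^1(W;\R)$ with $\xi(t)>0$.

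We use three standard facts from the proof of the $s$-cobordism theorem \cite{Kervaire,Milnor}.
\begin{itemize}
\item A cyclic cobordism has a handle decomposition on $\dd_0W$ with indices between $2$ and $n-2$, all of whose levels have fundamental group $\Z$.
\item Elementary changes of basis of the handle complex over $R$ are realized by handle slides.
\item Between handles of adjacent indices, the Whitney trick removes two intersection points of an attaching sphere with a belt sphere if they carry the same element of $\pi_1$ and opposite signs.
\end{itemize}

We also use Morse's cancellation theorem, in the local form proved by Laudenbach \cite{Laudenbach}. Let $x,y$ be critical points of a Morse function $f$, joined by exactly one descending trajectory of a pseudo-gradient, along which the invariant manifolds meet transversely. Suppose that, for some $\delta>0$, all other trajectories descending from $x$ cross the level $f(y)-\delta$. Let $Z$ be the closure of the part of the descending manifold of $x$ above that level, and assume it is compact. Then $x$ and $y$ can be removed, without creating other critical points, by changing $f$ in any given neighborhood of $Z$.

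The next two statements adapt Farber's theorem \cite{FarberExact} to cobordisms; compare also \cite{Latour}.

\begin{lem}\label{lem:cancel}
Suppose that a cyclic cobordism $W$ has only handles of indices $i$ and $i+1$, equal in number, with $2\le i\le n-3$. Suppose that their incidence matrix is $\op{Id}+tU$, where $U$ has entries in $\Z[t]$. Then $W$ has a nonsingular adapted form in the class $-\xi$.
\end{lem}

\begin{proof}
Choose a Morse function $h:W\to[-1,2]$ equal to $-1$ on $\dd_0W$ and $2$ on $\dd_1W$, with critical points $y_j$ of index $i$ at level $0$ and $x_j$ of index $i+1$ at level $1$. Use the same letters for their chosen lifts to $\wt W$. After Whitney moves we have a Morse--Smale gradient-like field $Y$ for which exactly one trajectory descends from $x_j$ to $y_j$. Every other trajectory descending from $x_j$ either reaches $\dd_0\wt W$ or tends to some $t^ey_{j'}$ with $e\geq1$.

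Represent $\xi$ by a form $\beta'$ which vanishes near the critical points, and whose primitive $\theta$ on $\wt W$ vanishes at all the $x_j$ and $y_j$. For small $\e>0$, the form $\alpha=dh-\e\beta'$ satisfies $\alpha(Y)\geq\frac34dh(Y)$. Hence it is adapted, has the same zeros as $dh$, and has $Y$ as a gradient-like field.

Its primitive $f=h-\e\theta$ is proper. We have $f(x_j)=1$ and $f(t^ey_{j'})=-\e e\,\xi(t)$. Where a trajectory descending from $x_j$ or $y_j$ meets $\dd_0\wt W$, we have $f\le-\frac12$. Thus every pair $(x_j,y_j)$ satisfies the hypothesis of the cancellation theorem, for $0<\delta<\min(\e\xi(t),\frac12)$.

The corresponding compact set $Z_j$ lies in the interior of $\wt W$, and in the union of the descending manifolds of $x_j$ and $y_j$. Distinct critical points of $f$ have disjoint descending manifolds. So the sets $Z_j$ project injectively to $W$ with pairwise disjoint images, and the same holds for small neighborhoods of them. Cancel each pair inside such a neighborhood. This changes $\alpha$ by an exact form supported in the interior of $W$, and leaves no zero. Finally divide by $\e$.
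\end{proof}

\begin{prop}\label{prop:realize}
Let $W$ be a cyclic cobordism, and let $b'_i$ and $q'_i$ be the rank and the minimal number of torsion generators of $H_i(W,\dd_0W;R_+)$. Then $W$ is a composition of cobordisms carrying adapted forms in the class $-\xi$, with $b'_i+q'_i+q'_{i-1}$ zeros of index $i$ in total.
\end{prop}

\begin{proof}
Let $D$ be the handle complex over $R$ of a decomposition with indices between $2$ and $n-2$. By Smith normal form, $D\otimes R_+$ is a direct sum of complexes of three kinds. There are $b'_i$ copies of $R_+$ in degree $i$. There are $q'_i$ complexes $R_+\to R_+$ in degrees $(i+1,i)$, given by non-zero non-units. The remaining summands are complexes $R_+\to R_+$ given by units; call them \emph{trivial}.

Extend scalars to $\Z((t))$. This ring is Euclidean for the absolute value of the lowest coefficient, so every invertible matrix over it is a product of elementary matrices and a diagonal one. Diagonal changes of basis preserve the decomposition above. Hence elementary changes alone bring $D\otimes\Z((t))$ to this form. After multiplying the upper generator of each trivial summand by some $\pm t^e$, its differential lies in $1+t\Z[[t]]$.

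Now truncate the entries of the elementary matrices to Laurent polynomials. The resulting changes of basis are realized by handle slides, and by changing lifts and orientations of handles. The boundary matrices depend continuously on those entries in the $t$-adic topology. So if we truncate far enough, the square submatrix belonging to the trivial summands in degrees $(i+1,i)$ has the form $\op{Id}+tU$, with $U$ over $\Z[t]$.

Handles of the same index can be attached in any order. Among the $i$-handles, attach first the upper generators of trivial summands, then the $b'_i+q'_i+q'_{i-1}$ generators of non-trivial summands, and last the lower generators of trivial summands. This cuts $W$ into pieces of two types. Those formed by trivial summands carry nonsingular adapted forms by Lemma \ref{lem:cancel}. On each of the others, take a Morse function $h$ for its handles and a form $\beta'$ in the class $\xi$ vanishing near the critical points. For large $C$, the form $C\,dh-\beta'$ is adapted and has the same zeros as $dh$.
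\end{proof}

\subsection{The exact minimum.}
We need Wall's embedding theorem \cite{Wall}. Let $X$ be a finite connected complex of dimension $j\le n-3$, with $n\geq6$, and let $X\to Q$ be a $(2j-n+1)$-connected map. Then this map is homotopic to a homotopy equivalence onto a compact submanifold $Q_-$ of codimension zero, with $\dd Q_-$ connected and $\pi_1(\dd Q_-)\cong\pi_1(Q_-)$.

It is convenient to work over $R_0=(S_+\cap S_-)^{-1}R$, where $R=\Z[t^{\pm1}]$. Each maximal ideal of $R$ has a finite residue field, so it contains some $t^e-1$. Thus only principal prime ideals survive, and $R_0$ is a principal ideal domain. Its primes are positive, negative, or in neither $S_+$ nor $S_-$. Passing to $R_+$ kills the torsion at positive primes, passing to $R_-$ kills the torsion at negative primes, and passing to $\RR$ kills both.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Theorem \ref{thm:main} and Proposition \ref{prop:gf}(2), it is enough to find a function on $Q$ with $\sum(b_i+2q_i)$ non-degenerate $\beta$-critical points. Note that $k\geq3$ and $n\geq6$. We shall collect the homology below degree $k$ and all the negative torsion in a submanifold $Q_-$, on which the function will be negative.

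\emph{Step 1: the low degrees.} Fix a cell structure on $Q$, with cellular complex $C_*$ over $R$. The module $R_0\otimes\dd C_k$ is free. Choose elements of $C_k=\pi_k(Q^{(k)},Q^{(k-1)})$ whose boundaries form a basis of it, and use them to attach $k$-cells to $Q^{(k-1)}$. We get a complex $X_0$ and a $(k-1)$-connected map $X_0\to Q$, which we treat as an inclusion by means of a mapping cylinder. By construction
$$H_i(X_0;R_0)\cong\begin{cases}H_i(Q;R_0)&i<k,\\0&i\geq k,\end{cases}\qquad
H_i(Q,X_0;R_0)\cong\begin{cases}0&i<k,\\H_i(Q;R_0)&i\geq k.\end{cases}$$
Since $l<k$, the cover $\wt X_0$ is $(l-1)$-connected.

\emph{Step 2: the negative torsion.} Let $T_i$ be the torsion of $H_i(Q,X_0;R_0)$ at the negative primes. Poincar\'e duality matches negative torsion of $Q$ in degree $i$ with positive torsion in degree $n-1-i$. So by hypothesis $T_i=0$ unless $k\le i\le n-1-k$.

For these $i$ we have $i\le k+l-2$, because $n<2k+l$. Homotopy excision \cite[Proposition 4.28]{Hatcher} then gives $\pi_i(Q,X_0)\cong\pi_i(\wt Q/\wt X_0)$. The quotient is $(k-1)$-connected and $i\le2k-2$. By the rational Hurewicz theorem \cite{KK}, the map
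\begin{equation}\label{eq:hur}
\pi_i(Q,X_0)\to H_i(Q,X_0;R)
\end{equation}
is an isomorphism after tensoring with $\mathbb Q$.

Write $T_i$ as a direct sum of modules $R_0/(f)$, with $f\in R$ a power of a negative prime. Non-zero integers and elements of $S_+\cap S_-$ act invertibly on each summand. Clearing denominators and using \eqref{eq:hur}, we find for each summand an element $x\in\pi_i(Q,X_0)$ which maps to a generator and satisfies $fx=0$.

Use $x$ to attach an $i$-cell to $X_0$, obtaining $X'\to Q$ and a class $\iota\in\pi_i(X',X_0)$. The class $f\iota$ vanishes in $\pi_i(Q,X_0)$. By the exact sequence of the triple it is the boundary of an element of $\pi_{i+1}(Q,X')$, which we use to attach an $(i+1)$-cell. The two new cells have relative chain complex $R\xrightarrow{f}R$.

Do this for all summands, and let $X$ be the union along $X_0$ of the resulting complexes. Then $H_i(X,X_0;R_0)$ maps isomorphically onto $T_i$ for every $i$. Since every $f$ is a unit of $R_-$, we obtain
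\begin{align*}
H_i(X;R_-)&\cong H_i(Q;R_-)&&\text{for $i<k$, and is zero for $i\geq k$},\\
H_i(Q,X;R_+)&\cong \big(H_i(Q;R_0)/T_i\big)\otimes R_+&&\text{for $i\geq k$, and is zero for $i<k$}.
\end{align*}
Neither module has positive or negative torsion; for the first one this is the hypothesis on the $\Delta_i$. So the first has invariants $b_i,q_i$ for $i<k$, and the second has invariants $b_i,q_i$ for $i\geq k$.

\emph{Step 3: the function.} We have $\dim X\le n-k\le n-3$. The map $X\to Q$ is $(k-1)$-connected, and
$$2(n-k)-n+1=n-2k+1\le l\le k-1.$$
Wall's theorem gives $Q_-\simeq X$. Let $Q_+$ be the closure of its complement. By van Kampen's theorem, $\dd Q_-$ carries the fundamental group $\Z$ of both $Q_-$ and $Q_+$.

Let $N_\pm\subset\op{int}Q_\pm$ be tubular neighborhoods of generating loops, and $W_\pm=Q_\pm\setminus\op{int}N_\pm$. Then
$$Q=N_-\cup W_-\cup W_+\cup N_+$$
is a composition of cobordisms in which $W_\pm$ are cyclic. As $t-1$ and $t+1$ are units of $R_\pm$, the tubes contribute no homology, and
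$$H_*(W_-,\dd_0W_-;R_-)\cong H_*(X;R_-),\qquad H_*(W_+,\dd_0W_+;R_+)\cong H_*(Q,X;R_+).$$

Apply Proposition \ref{prop:realize} to $W_+$, and to $W_-$ with $-\xi$ in place of $\xi$. On $N_\pm$ use the nonsingular adapted forms $\mp(\xi(t)\,d\vartheta+d|y|^2)$, where $\vartheta\in\R/\Z$ is the coordinate on the loop and $|y|$ is the radius in the normal disk. The forms on $Q_-$ are in the class $\xi$ and those on $Q_+$ are in the class $-\xi$. Together they have $b_i+q_i+q_{i-1}$ zeros of index $i$. Lemma \ref{lem:glue} gives the required function.
\end{proof}

\subsection{Optimality of the range.}
\begin{proof}[Proof of Theorem \ref{thm:range}]
We use the construction of Section \ref{ssec:double}, with
$$N=(S^k\times D^{k+l-1})\,\natural\,(S^k\times D^{k+l-1})\,\natural\,(S^{2k-1}\times D^l).$$
Let $\iota_1,\iota_2,\iota_3$ be the homotopy classes of the three core spheres.

\emph{The embedding.} We claim that there is $\psi:N\to\op{int}N$ with
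$$\psi_*\iota_1=2\iota_1,\qquad\psi_*\iota_2=2\iota_2,\qquad\psi_*\iota_3=4\iota_3\pm[\iota_1,\iota_2],$$
where the bracket is the Whitehead product. It suffices to represent the right-hand sides by disjoint embedded spheres with trivial normal bundles, and to join their tubular neighborhoods along arcs.

Let $N'$ be the sum of the first two summands. It is parallelizable of dimension at least $2k+1$. So $2\iota_1$ and $2\iota_2$ are represented by disjoint spheres in its interior, whose normal bundles are stably trivial of rank greater than $k$, hence trivial.

Next, $N'$ is diffeomorphic to $(S^k\times S^k\setminus\op{int}D^{2k})\times D^{l-1}$. Indeed the latter consists of a ball and two $k$-handles, with core spheres having trivial normal bundles, and their attaching spheres are unlinked by general position. The sphere $\dd D^{2k}\times\{0\}$, pushed slightly inside $N'$, has trivial normal bundle and represents $\pm[\iota_1,\iota_2]$.

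Finally, view $S^{2k-1}$ in $\C\times\R^{2k-2}$. The formula
$$(z,y)\mapsto\Big(\frac{(z^4,y)}{|(z^4,y)|},\frac z2\Big)$$
embeds it in $S^{2k-1}\times D^2$ with degree $4$. Its normal plane bundle is trivial, since $H^2(S^{2k-1})=0$. Including $D^2$ in $D^l$ and taking the connected sum with the previous sphere gives the third class.

\emph{The hypotheses.} Let $Q=Q_\psi$, of dimension $n=2k+l$, and let $\xi=-\zeta$. Proposition \ref{prop:double} gives $\I(Q,-\xi)=0$.

Each $\psi^j(N)$ is a regular neighborhood of a complex of codimension $l$. A compact set missing $A$ misses some $\psi^j(N)$. By general position and \eqref{eq:pair}, the pair $(\wt W,\dd\wt W)$ is $(l-1)$-connected. As $\wt W$ is $(k-1)$-connected, its double is $(l-1)$-connected. In particular that double is $\wt Q$, and $\pi_1(Q)=\Z$.

The retraction gives $H_*(Q;R_0)=H_*(W;R_0)\oplus H_*(W,\dd W;R_0)$. By \eqref{eq:alex}, the first summand consists of $(R_0/(t-2))^2$ in degree $k$ and $R_0/(t-4)$ in degree $2k-1$. Now $\xi(t)<0$, so these two primes are positive with respect to $\xi$. By Lefschetz duality the second summand is torsion at negative primes. Hence $H_*(Q;\RR)=0$, and no $\Delta_i$ with $i<k$ has a positive factor.

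\emph{The cup product.} Up to homotopy, $W$ is obtained from $S^1\vee S^k\vee S^k\vee S^{2k-1}$ by attaching two $(k+1)$-cells along $(t-2)\iota_1$ and $(t-2)\iota_2$, and one $2k$-cell $e$ along $(t-4)\iota_3\mp[\iota_1,\iota_2]$. Let $a:\Gamma\to\C^\times$ be given by $a(t)=2$. The cochains dual to the two $k$-cells are cocycles, and they define classes $u,w\in H^k(W;a)$.

Form a complex $W'$ by replacing $e$ with two cells $e'$ and $e''$, attached along $(t-4)\iota_3$ and $\mp[\iota_1,\iota_2]$. There is a map $W\to W'$ which is the identity on the $(2k-1)$-skeleton and sends $e$ to $e'+e''$. On $W'$ the classes $u,w$ are pulled back from the subcomplex which omits $S^{2k-1}$ and $e'$. The cell $e''$ completes the two $k$-spheres to $S^k\times S^k$. So $u\cup w$ is represented on $W'$ by a cochain equal to $0$ on $e'$ and $\pm1$ on $e''$, and hence on $W$ by a cochain equal to $\pm1$ on $e$.

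All coboundaries vanish on $e$, because its cellular boundary is $t-4$ times the $(2k-1)$-cell and $a^2(t)=4$. Thus $u\cup w\neq0$ in $H^{2k}(W;a^2)$, and the product stays non-zero on $Q$, which retracts onto $W$. The generator on which $\xi$ is positive is $t^{-1}$, and $a(t^{-1})=\frac12$ is not an algebraic integer. Theorem \ref{thm:cup} gives $\I(Q,\xi)>0$.
\end{proof}

\end{document}
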